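\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Xnh}{X_{\mathrm{nh}}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\setenumerate[1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A direct proof of the almost-Poisson formulation of gyroscopic nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Naranjo, Marrero, Mart\'in de Diego and Petit Vald\'es showed that a nonholonomic system with a gyroscopic Lagrangian is almost-Hamiltonian for a fibrewise affine bracket on the dual of the constraint distribution, and for each gauge transformation of this bracket by a 3-form. We give a short proof of this result and of the geometric properties of the brackets. The dynamics is obtained by differentiating the constrained Hamiltonian once in canonical coordinates. Neither the unconstrained Hamiltonian system nor quasi-velocities are needed. The brackets that Hamiltonise the Suslov and Chaplygin sphere problems with a gyrostat then follow from one commutator each.
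\end{abstract}

\section{Introduction}

Nonholonomic equations of motion can be written with a bracket that has all the properties of a Poisson bracket except the Jacobi identity. Such brackets were introduced by Eden \cite{Eden} and by van der Schaft and Maschke \cite{SM}, and were given intrinsic form in \cite{Marle,ILMM,CLM}. For mechanical Lagrangians there is a convenient model on the dual $\D^*$ of the constraint distribution \cite{GLMM,LMD}; the different versions are compared in \cite{LLLM}. Hamiltonisation often requires changing the bracket without changing the dynamics \cite{GN,BaGa}, and Garc\'ia-Naranjo and Montaldi \cite{GNMo} encoded such \emph{gauge transformations} in a 3-form on the configuration space.

Garc\'ia-Naranjo, Marrero, Mart\'in de Diego and Petit Vald\'es \cite{GMMP} extended the model on $\D^*$, together with its gauge transformations, to Lagrangians containing a term linear in the velocities. This note gives a simpler proof of their results.

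\subsection{Earlier proofs}

There are two customary ways of showing that the bracket generates the motion. One rewrites the equations in a frame adapted to the constraints. It starts either from Hamilton's equations with multipliers \cite{SM} or from Hamel's equations in quasi-velocities \cite[Section 1.2]{GMMP}. The other constructs the unconstrained Hamiltonian vector field and proves that it projects onto the nonholonomic one \cite{ILMM,CLM,LLLM}.

The intrinsic proof in \cite{GMMP} takes the second route (Theorem 3.2 there), and uses an adapted frame to compare the free and constrained Hamiltonians (Lemma 3.3 there). The gauge transformed brackets are treated afterwards. They are specified on generators, and their Leibniz rule and dynamics are checked in the frame.

\subsection{Summary of results}

Both routes can be bypassed. Pulled back to $T^*Q$, the constrained Hamiltonian has the form $p\cdot u-L(q,u)$, where $u=u(q,p)$ is an admissible velocity. At the momenta of admissible velocities, the coefficient of $du$ in its differential is zero. Consequently, the error in Hamilton's equation for an observable $\varphi$ is the virtual work along the fibre derivative of $\varphi$, and this fibre derivative lies in $\D$. This is identity \eqref{eq:work} below.

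We also write all the brackets by a single formula, \eqref{eq:bracket}, valid for arbitrary functions. The Leibniz rule is then evident, and the gauge term drops out of the dynamics because it has a repeated argument.

The main results are Theorems \ref{th:properties} and \ref{th:dynamics}, which contain Theorems 4.2, 4.3, 4.5 and 4.7 of \cite{GMMP}. For the gauge transformed brackets we obtain a necessary and sufficient condition for the Jacobi identity, where \cite{GMMP} gives a necessary one. We also recover the reduction results and the two examples of that paper. The computation for the Chaplygin sphere, which is presented there for two equal moments of inertia using Euler angles and computer algebra, is done here by hand for any inertia tensor.

The ingredients are classical. The cancellation of $du$ is the one in the textbook derivation of Hamilton's equations \cite[\S 40]{LL}; our point is that it may be applied directly to the constrained Hamiltonian. The function $p\cdot u-L$, with $u$ an independent variable, underlies the description of constrained systems by Dirac structures \cite{YM}, which dispenses with brackets (see also \cite{GG,GBMS}). Our test of the Jacobi identity is the standard argument showing that the anchor of a Lie algebroid preserves brackets; general formulas for the Jacobiator are given in \cite{Bal}. Invariant frames were used to avoid Euler angles for the sphere without gyrostat in \cite{GN}.

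\subsection{Structure of the paper}

Section \ref{s:Lag} fixes the notation, and Section \ref{s:AP} defines the brackets and proves the main results. These two sections assume only the Lagrange--d'Alembert principle, the canonical Poisson bracket and the Frobenius theorem. Symmetries are discussed in Section \ref{s:red} and the examples in Section \ref{s:ex}.

\section{The Lagrangian system and its Legendre transformation}
\label{s:Lag}

Let $Q$ be a manifold carrying a Riemannian metric $g$, a 1-form $\eta$, a function $V$ and a distribution $\D$ of constant rank. The Lagrangian is
\[
L(v)=\tfrac12 g(v,v)+\langle\eta,v\rangle-V(q),\qquad v\in T_qQ.
\]
A curve $q(t)$ is a \emph{motion} if it obeys the Lagrange--d'Alembert principle:
\begin{equation}
\label{eq:LdA}
\dot q\in\D,\qquad \left(\frac{d}{dt}\pd{L}{\dot q^i}-\pd{L}{q^i}\right)w^i=0\quad\text{for all } w\in\D_{q(t)}.
\end{equation}
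Repeated indices are summed. We write $\flat:TQ\to T^*Q$ and $\sharp=\flat^{-1}$ for the isomorphisms given by $g$, and $\Pp:TQ\to\D$ for the orthogonal projection. We split $\eta=\eta^\parallel+\eta^\perp$ with $\eta^\parallel=\eta\circ\Pp$. The phase space is the bundle $\tau:\D^*\to Q$, and $i_\D^*:T^*Q\to\D^*$ denotes restriction of covectors.

The Legendre transformation is $\F L(v)=\flat v+\eta$. Its constrained version $\F L_c=i_\D^*\circ\F L|_\D:\D\to\D^*$ is an affine bundle isomorphism, because $g$ is positive definite on $\D$. A point $\alpha\in\D^*$ therefore has a \emph{velocity} and a \emph{full momentum},
\[
u(\alpha):=(\F L_c)^{-1}(\alpha)\in\D,\qquad \sigma(\alpha):=\F L(u(\alpha))\in T^*Q .
\]
The covector $\sigma(\alpha)$ agrees with $\alpha$ on $\D$ and with $\eta$ on $\D^\perp$. Hence $i_\D^*\circ\sigma=\mathrm{id}$ and
\begin{equation}
\label{eq:explicit}
\sigma(\alpha)=\alpha\circ\Pp+\eta^\perp,\qquad u(\alpha)=\sharp(\alpha\circ\Pp-\eta^\parallel).
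\end{equation}
The \emph{constrained Hamiltonian} is the energy as a function on $\D^*$:
\[
H_c(\alpha):=\langle\alpha,u(\alpha)\rangle-L(u(\alpha))=\tfrac12 g(u(\alpha),u(\alpha))+V(\tau(\alpha)).
\]
The \emph{nonholonomic vector field} $\Xnh$ on $\D^*$ is the one whose integral curves are the curves $\F L_c(\dot q(t))$, with $q(t)$ a motion. Its existence is part of Theorem \ref{th:dynamics}.

\section{Almost-Poisson formulation}
\label{s:AP}

\subsection{The brackets and their properties}

For $\varphi\in C^\infty(\D^*)$ put $\bar\varphi:=\varphi\circ i_\D^*\in C^\infty(T^*Q)$. The differential at $\alpha\in\D_q^*$ of the restriction of $\varphi$ to $\D_q^*$ is a vector
\[
\F\varphi(\alpha)\in(\D_q^*)^*=\D_q,
\]
the \emph{fibre derivative} of $\varphi$. By the chain rule, in canonical coordinates $(q^i,p_i)$ on $T^*Q$ its components are the derivatives $\partial\bar\varphi/\partial p_i$ at $\sigma(\alpha)$.

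Let $\{F,G\}=\pd{F}{q^i}\pd{G}{p_i}-\pd{F}{p_i}\pd{G}{q^i}$ be the canonical bracket, and let $\Lambda$ be any 3-form on $Q$. For $\varphi,\psi\in C^\infty(\D^*)$ define
\begin{equation}
\label{eq:bracket}
\{\varphi,\psi\}^\Lambda:=\{\bar\varphi,\bar\psi\}\circ\sigma+\Lambda(\F\varphi,\F\psi,u).
\end{equation}
By \eqref{eq:explicit}, the case $\Lambda=0$ is the \emph{nonholonomic bracket} of \cite[Eq.~(4.1)]{GMMP}. The general case is its \emph{gauge transformation by $\Lambda$} (see Remark \ref{rmk:sign}), and depends only on the restriction of $\Lambda$ to $\D$.

\subsubsection*{Linear and basic functions}

A function $f$ on $Q$ is identified with the \emph{basic} function $f\circ\tau$. A section $Y$ of $\D$ defines the \emph{linear} function $Y^\ell(\alpha)=\langle\alpha,Y\rangle$. Note that $\F f=0$ and $\F Y^\ell=Y$.

\begin{prop}
\label{prop:gen}
For $f\in C^\infty(Q)$, $\psi\in C^\infty(\D^*)$ and sections $Y,Z$ of $\D$,
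\begin{align}
\{f,\psi\}^\Lambda&=\langle df,\F\psi\rangle,\label{eq:basic}\\
\{Y^\ell,Z^\ell\}^\Lambda&=-\langle\sigma,[Y,Z]\rangle+\Lambda(Y,Z,u)\label{eq:linear}\\
&=(W-\Pp[Y,Z])^\ell+d\eta^\perp(Y,Z)-\Lambda(Y,Z,\sharp\eta^\parallel),\label{eq:split}
\end{align}
where $W:=\Pp\,\sharp\,\Lambda(Y,Z,\cdot)$.
\end{prop}

\begin{proof}
The first two formulas are \eqref{eq:bracket} combined with the identities $\{f,\bar\psi\}=\pd{f}{q^i}\pd{\bar\psi}{p_i}$ and $\{p_iY^i,p_jZ^j\}=-p_i[Y,Z]^i$. For the third, substitute \eqref{eq:explicit} and use $d\eta^\perp(Y,Z)=-\langle\eta^\perp,[Y,Z]\rangle$, which holds because $\eta^\perp$ annihilates $\D$.
\end{proof}

\begin{remark}
\label{rmk:sign}
In an adapted frame and in the notation of \cite{GMMP}, the last term of \eqref{eq:linear} reads $\lambda_{abc}\,g^{cd}(p_d-\eta_d)$. So \eqref{eq:bracket} is the bracket with the local expressions \cite[Eq.~(4.6)]{GMMP}, on which the proofs and examples of that paper are based. The frame-free formula (4.5) of its September 2023 version has $-W$ where \eqref{eq:split} has $W$. This is a misprint: it disagrees with (4.6), and would add $-2\Lambda(\F\varphi,u,\sharp\eta^\parallel)$ to the bracket of $\varphi$ with $H_c$.
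\end{remark}

\subsubsection*{Main properties}

A bracket is \emph{fibrewise affine} if the functions $Y^\ell+f$ are closed under it, and \emph{fibrewise linear} if the functions $Y^\ell$ are too. Its \emph{characteristic distribution} is spanned by the vector fields $X_\psi:=\{\cdot,\psi\}^\Lambda$.

\begin{thm}
\label{th:properties}
For every 3-form $\Lambda$, the bracket \eqref{eq:bracket} has the following properties.
\begin{enumerate}
\item It is $\R$-bilinear, skew-symmetric and a derivation in each argument.
\item It is fibrewise affine. It is fibrewise linear if and only if $d\eta^\perp(Y,Z)=\Lambda(Y,Z,\sharp\eta^\parallel)$ for all sections $Y,Z$ of $\D$.
\item Its characteristic distribution is $\E:=\{\xi\in T\D^*: T\tau(\xi)\in\D\}$.
\item It satisfies the Jacobi identity if and only if $\D$ is integrable and the restriction of $\Lambda$ to $\D$ is zero.
\end{enumerate}
\end{thm}

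\begin{proof}
(i) Each term of \eqref{eq:bracket} has these properties.

(ii) This is read off from \eqref{eq:basic} and \eqref{eq:split}.

(iii) By \eqref{eq:basic}, $T\tau(X_\psi)=\F\psi$. So the characteristic distribution lies in $\E$ and, taking $\psi=Y^\ell$, projects onto $\D$. Again by \eqref{eq:basic}, $X_f$ is the vertical vector $-df|_\D$. So the characteristic distribution also contains all vertical vectors, and equals $\E$.

(iv) Omitting the superscript $\Lambda$, equations \eqref{eq:basic} and \eqref{eq:split} give
\begin{align*}
\{f,\{Y^\ell,Z^\ell\}\}+\{Y^\ell,\{Z^\ell,f\}\}+\{Z^\ell,\{f,Y^\ell\}\}
&=(W-\Pp[Y,Z])f+YZf-ZYf\\
&=\big\langle df,\;W+([Y,Z]-\Pp[Y,Z])\big\rangle .
\end{align*}
Here $W\in\D$ and $[Y,Z]-\Pp[Y,Z]\in\D^\perp$. The Jacobi identity therefore forces both to vanish for all $Y,Z$, which says that $\Lambda$ is zero on $\D$ and that $\D$ is integrable.

Conversely, under these conditions choose coordinates in which $\D$ is spanned by $\partial/\partial q^1,\dots,\partial/\partial q^k$. Then $i_\D^*$ forgets the momenta $p_i$ with $i>k$, and \eqref{eq:bracket} is the canonical bracket in $(q^i,p_i)_{i\le k}$, with the remaining $q^i$ as parameters.
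\end{proof}

\subsection{The equations of motion}

\begin{thm}
\label{th:dynamics}
For every 3-form $\Lambda$, the integral curves of $X_{H_c}$ are exactly the curves $\F L_c(\dot q(t))$ with $q(t)$ a motion. That is,
\[
\Xnh(\varphi)=\{\varphi,H_c\}^\Lambda\qquad\text{for all }\varphi\in C^\infty(\D^*).
\]
\end{thm}

\begin{proof}
Put $\bar u:=u\circ i_\D^*$. Since $\bar u$ takes values in $\D$, in canonical coordinates we have $\bar H_c(q,p)=p_i\bar u^i-L(q,\bar u)$. Hence
\[
d\bar H_c=\bar u^i\,dp_i-\pd{L}{q^i}\,dq^i+\left(p_i-\pd{L}{\dot q^i}\right)d\bar u^i ,
\]
with the derivatives of $L$ evaluated at $(q,\bar u)$. At the point $\sigma(\alpha)$ we have $\bar u=u(\alpha)$, and the last term vanishes by the definition of $\sigma$. In particular $\F H_c=u$, so the gauge term in $\{\varphi,H_c\}^\Lambda$ is $\Lambda(\F\varphi,u,u)=0$, and
\[
\{\varphi,H_c\}^\Lambda=\pd{\bar\varphi}{q^i}\,u^i+\pd{\bar\varphi}{p_i}\,\pd{L}{q^i}.
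\]
Now let $\alpha(t)$ be any curve in $\D^*$, and write $\sigma(\alpha(t))=(q(t),p(t))$, so that $p_i=\pd{L}{\dot q^i}(q,u(\alpha))$. Differentiating $\varphi(\alpha)=\bar\varphi(q,p)$ and subtracting gives
\begin{equation}
\label{eq:work}
\frac{d}{dt}\varphi(\alpha)-\{\varphi,H_c\}^\Lambda(\alpha)
=\pd{\bar\varphi}{q^i}\,(\dot q^i-u^i)+\left(\dot p_i-\pd{L}{q^i}\right)(\F\varphi)^i .
\end{equation}
If $q(t)$ is a motion and $\alpha=\F L_c(\dot q)$, then $u=\dot q$, and the last term vanishes by \eqref{eq:LdA} because $\F\varphi\in\D$. Conversely, suppose that \eqref{eq:work} vanishes for all $\varphi$. Basic functions give $\dot q=u(\alpha)\in\D$, and the functions $Y^\ell$ then give \eqref{eq:LdA}.
\end{proof}

\begin{remark}
This proof does not use the metric or the form of $L$. With $u$, $\sigma$ and the bracket defined as above, and $H_c=\langle\alpha,u\rangle-L(u)$, it applies to any Lagrangian for which $\F L_c$ is a diffeomorphism. This includes degenerate Lagrangians, for which there is no free Hamiltonian vector field to project.
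\end{remark}

\section{Symmetries and reduction}
\label{s:red}

Suppose that a Lie group $G$ acts freely and properly on $Q$, preserving $L$, $\D$ and $\Lambda$. The induced action on $\D^*$ covers the action on $Q$, so it is free and proper, and $\D^*/G$ is a vector bundle over $Q/G$. We identify functions on $\D^*/G$ with invariant functions on $\D^*$.

\begin{thm}
The bracket \eqref{eq:bracket}, the function $H_c$ and the vector field $\Xnh$ descend to $\D^*/G$. Proposition \ref{prop:gen}, items (i) and (ii) of Theorem \ref{th:properties}, and the identity $\Xnh(\varphi)=\{\varphi,H_c\}^\Lambda$ hold on $\D^*/G$, with all functions and sections taken to be invariant.
\end{thm}

\begin{proof}
The maps $i_\D^*$ and $\F L$ are equivariant, and hence so are $u$ and $\sigma$. Cotangent lifts preserve the canonical bracket. Thus $H_c$ and \eqref{eq:bracket} are invariant, and so is $\Xnh$ by Theorem \ref{th:dynamics}. The linear and basic functions on $\D^*/G$ are the invariant ones on $\D^*$, so the remaining claims follow by restricting the formulas of Section \ref{s:AP} to invariant functions.
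\end{proof}

\section{Examples: rigid bodies with a gyrostat}
\label{s:ex}

We now prove Theorems 6.2 and 6.3 of \cite{GMMP}. Let $R\in SO(3)$ be the attitude of a rigid body, $\I$ its inertia tensor, and $B\in\R^3$ the constant momentum of the gyrostat. The body angular velocity $\Omega$ is given by $\dot R=R\hat\Omega$, where $\hat a\,b=a\times b$. It becomes a function on $\D^*$ through $u$. The standard basis of $\R^3$ is $e_1,e_2,e_3$.

\subsection{The Suslov problem}

Here $Q=G=SO(3)$, acting by left multiplication, the Lagrangian is $L=\frac12\I\Omega\cdot\Omega+B\cdot\Omega$, and the constraint is $\Omega_3=0$. The body axes are chosen so that $I_{12}=0$.

\begin{thm}
For $\Lambda=0$, the reduced bracket on $\D^*/G=\R^2$ is
\[
\{\Omega_1,\Omega_2\}=-\frac{I_{13}\Omega_1+I_{23}\Omega_2+B_3}{I_{11}I_{22}} .
\]
\end{thm}

\begin{proof}
The invariant fields $Y_j=R\hat e_j$ satisfy $\langle\sigma,Y_j\rangle=(\I\Omega+B)\cdot e_j$ and $[Y_1,Y_2]=Y_3$. The first two span $\D$, with $Y_1^\ell=I_{11}\Omega_1+B_1$ and $Y_2^\ell=I_{22}\Omega_2+B_2$. Now apply \eqref{eq:linear}.
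\end{proof}

Since the reduced space has dimension two, this is a Poisson bracket.

\subsection{The Chaplygin sphere}

A balanced sphere of mass $m$ and radius $r$ rolls on the plane $\R^2=e_3^\perp$. The configuration is $(R,x)\in Q=SO(3)\times\R^2$, and the Lagrangian and constraint are
\[
L=\tfrac12\I\Omega\cdot\Omega+\tfrac m2\|\dot x\|^2+B\cdot\Omega,\qquad \dot x=r\,(R\Omega)\times e_3 .
\]
The group $G=SE(2)$ acts by $(R,x)\mapsto(SR,Sx+y)$, where $S$ is a rotation about $e_3$ and $y\in\R^2$. The quotient $\D^*/G=S^2\times\R^3$ is parametrised by
\[
\Gamma=R^{-1}e_3,\qquad K=\I\Omega+mr^2\big(\Omega-(\Omega\cdot\Gamma)\Gamma\big).
\]
Let $\nu(R\hat a,R\hat b,R\hat c)=(a\times b)\cdot c$ be the Cartan 3-form of $SO(3)$, pulled back to $Q$.

\begin{thm}
For $\Lambda=mr^2\nu$ and all $a,b\in\R^3$, the reduced bracket satisfies
\begin{gather*}
\{K\cdot a,K\cdot b\}^\Lambda=-\big(K+B-mr^2(\Omega\cdot\Gamma)\Gamma\big)\cdot(a\times b),\\
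\{K\cdot a,\Gamma\cdot b\}^\Lambda=-\Gamma\cdot(a\times b),\qquad \{\Gamma\cdot a,\Gamma\cdot b\}^\Lambda=0 .
\end{gather*}
\end{thm}

\begin{proof}
Consider the invariant vector fields
\[
T_a=\big(0,\;r(Ra)\times e_3\big),\qquad Y_a=(R\hat a,0)+T_a .
\]
The $Y_a$ span $\D$, and
\[
\langle\sigma,T_a\rangle=mr^2(\Omega\times\Gamma)\cdot(a\times\Gamma)=mr^2\big(\Omega-(\Omega\cdot\Gamma)\Gamma\big)\cdot a .
\]
Hence $Y_a^\ell=\langle\sigma,Y_a\rangle=(K+B)\cdot a$. Put $c=a\times b$. The derivative of $R$ along $Y_a$ is $R\hat a$, so
\[
[Y_a,Y_b]=\big(R\hat c,\;2r(Rc)\times e_3\big)=Y_c+T_c .
\]
Formula \eqref{eq:linear} now gives
\[
\{Y_a^\ell,Y_b^\ell\}^\Lambda=-(K+B)\cdot c-mr^2\big(\Omega-(\Omega\cdot\Gamma)\Gamma\big)\cdot c+mr^2\,\Omega\cdot c ,
\]
which is the first identity. The other two follow from \eqref{eq:basic}, because $Y_a(\Gamma)=\Gamma\times a$.
\end{proof}

This is the bracket of Borisov and Mamaev. It is known to satisfy the Jacobi identity after multiplication by $\big(1-mr^2\,\Gamma\cdot(\I+mr^2\,\mathrm{Id})^{-1}\Gamma\big)^{1/2}$; see \cite{BM} and \cite[Section 4]{BBM}. As in \cite{GMMP}, that fact is quoted only to identify the Hamiltonisation, and none of the proofs above depends on it.

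\end{document}
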